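\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Tests for the rank of Borel filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\bS}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\bD}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\rk}{\mbox{\rm rk}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\nota}{\noindent{\bf Notation.}\ }
\newcommand{\fin}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 54H05, 26A21, 03E05}

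\ufootnote{{\it Keywords and phrases.}~Borel filter, Separation rank, Kat\v etov order, Test, Frame}

\noindent {\bf Abstract.} The rank of an analytic filter is the level of the Borel hierarchy needed to separate it from its dual ideal. Debs and Saint Raymond asked whether rank at least $\xi$ can be recognized with a single Borel test, and Kwela showed that their candidate fails for $\xi=3$. We prove that, for every $\xi\geq 3$, no Borel filter and no family of filters of bounded Borel class can do this. We give an analytic test, and a chain of $\aleph_1$ Borel tests. We also find the least additive Borel class containing a filter of rank $\xi$.

\section{Introduction}

We follow [K] for descriptive set theoretic notation. Our filters live on countably infinite sets, contain the cofinite sets, and do not contain the empty set. The power set ${\cal P}(I)$ of such a set $I$ is identified with the compact space $2^I$. The dual ideal of a filter $\cF$ on $I$ is $\cF^*:=\{I\setminus B\mid B\in\cF\}$. If $\cF$ is analytic, then some Borel set separates $\cF$ from $\cF^*$, by Lusin's theorem. This leads to the following notion, introduced in [D-SR].

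\begin{defi} (Debs-Saint Raymond) The {\bf rank} $\rk(\cF)$ of an analytic filter $\cF$ is the least ordinal $\xi$ such that $\cF$ is separable from $\cF^*$ by a $\bS{1+\xi}$ set.\end{defi}

The rank measures the strength of convergence along $\cF$. Indeed, it is proved in [D-SR] that the pointwise limits along $\cF$ of sequences of continuous real functions on $2^\omega$ are exactly the Borel functions of class $\rk(\cF)$. One would therefore like a dichotomy saying that a filter either has small rank, or lies above a known filter. Two notions of comparison are in use.

\begin{defi} Let $\cF$, $\cG$ be filters on $I$, $J$ respectively. We write $\cF\leq_K\cG$ if there is $h:J\rightarrow I$ such that $h^{-1}(B)\in\cG$ for each $B\in\cF$. This is the {\bf Kat\v etov order}. We write $\cF\sqsubseteq\cG$ if $h$ can be chosen bijective.\end{defi}

The map $B\mapsto h^{-1}(B)$ is continuous and commutes with complementation. Thus $\cF\leq_K\cG$ implies $\rk(\cF)\leq\rk(\cG)$, for analytic filters.

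The classical filters of large rank are the iterated Fr\'echet filters $\cN_\xi$, which go back to Kat\v etov. The filter $\cN_1$ consists of the cofinite subsets of $\omega$. A subset of $\omega\times\omega^n$ is in $\cN_{n+1}$ if all but finitely many of its sections are in $\cN_n$. The definition is extended to all countable ordinals in [D-SR], where it is shown that $\cN_\xi$ is Borel of rank $\xi$ (see also [G-L-T-Z]). The following is proved in [D-SR] (see also [La-R] for Borel filters).

\begin{thm} (Debs-Saint Raymond) An analytic filter $\cF$ has rank at least $2$ if and only if $\cN_2\sqsubseteq\cF$.\end{thm}

Debs and Saint Raymond conjectured that $\cN_\xi$ characterizes rank at least $\xi$ in the same way, for each $\xi$. Kwela refuted this for $\xi=\omega$ in [Kw1], and for $\xi=3$ in [Kw2]. These counterexamples concern the particular filters $\cN_\xi$. They leave open the problem behind the conjecture: is there a Borel test for rank at least $\xi$, or at least a small family of such tests?

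Our main result solves this problem at every level. A {\it basis} for a class of filters is a subclass such that each member of the class is above some member of the subclass.

\begin{thm} Let $3\leq\xi<\omega_1$. The class of Borel filters of rank at least $\xi$ has no minimal element, and the least cardinality of a basis for this class is $\aleph_1$. This holds for $\leq_K$ and for $\sqsubseteq$.\end{thm}

This follows from two more precise statements. The first one provides the tests.

\begin{thm} Let $3\leq\xi<\omega_1$. There are an analytic filter $\mathbb{U}_\xi$ and a non-increasing sequence $(\mathbb{U}^\beta_\xi)_{\beta<\omega_1}$ of Borel filters, all of rank $\xi$, with the following properties.\smallskip

\noindent (1) If $\cF$ is an analytic filter, then exactly one of the following holds:\smallskip

(a) $\rk(\cF)<\xi$.\smallskip

(b) $\mathbb{U}_\xi\leq_K\cF$.\smallskip

\noindent (2) If $\cF$ is a Borel filter, then exactly one of the following holds:\smallskip

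(a) $\rk(\cF)<\xi$.\smallskip

(b) There is $\beta<\omega_1$ with $\mathbb{U}^\beta_\xi\leq_K\cF$.\end{thm}

Part (1) is in essence a reformulation of the theorem of [D-SR] about limits. The second statement is the heart of the paper. It says that the chain in (2) cannot be replaced with any family of bounded Borel class.

\begin{thm} Let $3\leq\xi<\omega_1$ and $1\leq\alpha<\omega_1$. There is $\beta<\omega_1$ such that every $\bS{\alpha}$ filter $\cF\leq_K\mathbb{U}^\beta_\xi$ has rank at most $2$.\end{thm}

This goes beyond [Kw1] and [Kw2] in three respects:\smallskip

\noindent - It applies to each $\xi\geq 3$.\smallskip

\noindent - It applies to any Borel candidate, and not only to $\cN_\xi$.\smallskip

\noindent - The rank of the counterexample is not related to that of the candidate. For instance, there are Borel filters of arbitrarily large rank which are not above $\cN_3$.\smallskip

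\noindent By Theorem 1.3, the bound $2$ is optimal. By Theorem 1.5.(1), Borel cannot be replaced with analytic.\bigskip

To compute the rank of our tests, we need some filters which are as simple as their rank permits. The filter $\cN_n$ is $\bS{2n}$, and it is proved in [D-SR] that every $\bP{4}$ filter has rank $1$. This could suggest that each new rank costs two levels of the Borel hierarchy. This is not the case.

\begin{thm} For each $3\leq\xi<\omega_1$, there is a $\bS{1+\xi}$ filter of rank $\xi$.\end{thm}

So the least $\eta$ such that some $\bS{\eta}$ filter has rank $\xi$ is $2$ if $\xi=1$, is $4$ if $\xi=2$, and is $1+\xi$ if $\xi\geq 3$. In particular, there is a $\bS{4}$ filter of rank $3$.\bigskip

The proof of Theorem 1.6 has some resemblance to Lecomte's construction of tests for potential Wadge classes in [L]. There, a test is carried by a tree generated by a {\it frame}. The frame is made sparse by long blocks of zeros. The complicated sets placed on it are {\it compatible with comeager sets}, so that a generic thinning does not destroy their complexity. Finally, the existence of a reduction is expressed by the non-emptiness of an analytic set.

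Here we work inside a filter. We show that a Borel filter $\cF$ of rank at least $3$ contains a frame $(B_t)_{t\in\omega^{<\omega}}$ whose branches converge to elements of $\cF^*$. Given a tree $T$, we intersect the $B_t$'s along a generic subtree of $T$. If $T$ is ill-founded, then this intersection is in $\cF^*$. If $T$ is well-founded and $\cF\leq_K\mathbb{U}_\xi$, then the long gaps in the generic subtree keep it out of $\cF^*$. So $\cF$ would decide well-foundedness, which is impossible. The relevant configurations form an analytic set, and boundedness transfers the contradiction from $\mathbb{U}_\xi$ to $\mathbb{U}^\beta_\xi$.\bigskip

In Section 2, we build the tests, using the Louveau-Saint Raymond theorem. In Section 3, we prove Theorems 1.5 and 1.7. Section 4 is devoted to frames. In Section 5, we prove Theorem 1.6, and Theorem 1.4 for $\leq_K$. The case of $\sqsubseteq$ is treated in Section 6.

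\section{A general way to get some filters of large rank}

\subsection{The analytic test}

\nota Let $\cC$ be the countable set of clopen subsets of $2^\omega$. Let $\cC_n\subseteq\cC$ be the finite algebra generated by the basic sets $N_s$ with $s\in 2^n$. In the sequel, $A$ is a Borel subset of $2^\omega$ which is not clopen. We say that $D\in\cC$ is {\it correct at} $y\in 2^\omega$ if $y\in D\Leftrightarrow y\in A$. If finitely many points have pairwise distinct restrictions to $n$, then some $D\in\cC_n$ is correct at all of them.

\begin{defi} Let $k\geq 1$. A tuple $\vec y\in(2^\omega)^k$ is a {\bf witness} for $B\subseteq\cC$ if $B$ contains every $D\in\cC$ which is correct at $y_0,\ldots,y_{k-1}$. We denote by $\cU_A$ the set of subsets of $\cC$ having a witness.\end{defi}

Then $\cU_A$ is an analytic filter. It contains the cofinite sets because no $D\in\cC$ is correct everywhere. We will use the following result of [Lo-SR] (see also 28.19 in [K]), which is the one-dimensional ancestor of the main theorem of [L].

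\begin{thm} (Louveau-Saint Raymond) Let $3\leq\zeta<\omega_1$, $P\in\bP{\zeta}(2^\omega)$, and $E_0$, $E_1$ be disjoint analytic subsets of a Polish space $Y$. If $E_0$ is not separable from $E_1$ by a $\bS{\zeta}$ set, then there is $f:2^\omega\rightarrow Y$ continuous with $f[P]\subseteq E_0$ and $f[2^\omega\setminus P]\subseteq E_1$.\end{thm}

\nota Let $3\leq\xi<\omega_1$. We choose ordinals $2\leq\eta_n<\xi$ with $\sup_n(\eta_n+1)=\xi$, and sets $P_n\in\bP{1+\eta_n}(2^\omega)\setminus\bS{1+\eta_n}$. We put
$$A_\xi:=\{0^n1y\mid n\in\omega\wedge y\in P_n\}.$$
Note that $A_\xi$ is $\bD{1+\xi}$, and is not $\bS{1+\eta}$ if $\eta<\xi$.

\begin{lem} An analytic filter $\cF$ has rank at least $\xi$ if and only if $\cU_{A_\xi}\leq_K\cF$.\end{lem}

\pf The map $y\mapsto\{D\in\cC\mid y\in D\}$ is continuous. It sends $A_\xi$ into $\cU_{A_\xi}$, and its complement into $\cU_{A_\xi}^*$. Thus $\rk(\cU_{A_\xi})\geq\xi$, which gives one implication.

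Conversely, let $\cF$ be an analytic filter on $\omega$ of rank at least $\xi$. Theorem 2.2 gives $f_n:2^\omega\rightarrow{\cal P}(\omega)$ continuous, sending $P_n$ into $\cF$ and its complement into $\cF^*$. We set $f(0^n1y):=f_n(y)\setminus n$ and $f(0^\infty):=\emptyset$. Then $f$ is continuous, and sends $A_\xi$ into $\cF$ and its complement into $\cF^*$.

We define $h:\omega\rightarrow\cC$ by $h(m):=\{y\in 2^\omega\mid m\in f(y)\}$. The set of $m$'s such that $h(m)$ is correct at $y$ is $f(y)$ if $y\in A_\xi$, and $\omega\setminus f(y)$ otherwise. It is in $\cF$ in both cases. So $h$ witnesses that $\cU_{A_\xi}\leq_K\cF$.\fin

\subsection{The Borel approximations}

\nota The letter $R$ always denotes a nonempty tree on $\omega$. If $S$ is a tree on a countable set, then $R\preceq S$ means that there is a map from $R$ into $S$ preserving length and inclusion. The rank of a nonempty well-founded tree is the rank of its root. We will use the following standard facts.\medskip

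\noindent (T1) If $S$ is ill-founded, then $R\preceq S$. If $R$ is ill-founded and $R\preceq S$, then $S$ is ill-founded. If $R$, $S$ are nonempty and well-founded, then $R\preceq S$ exactly when the rank of $R$ is at most that of $S$ (see 2.9 in [K]).\smallskip

\noindent (T2) The relation $\preceq$ is analytic. If $R$ is well-founded, then $\{S\mid R\preceq S\}$ is Borel.\smallskip

\noindent (T3) If $S$, $S'$ are trees and $R\preceq S\cup S'$, then $R\preceq S$ or $R\preceq S'$. Indeed, if $S\cup S'$ is ill-founded, then so is $S$ or $S'$. Otherwise, an induction shows that the rank of a node in $S\cup S'$ is its rank in one of the two trees.\smallskip

\noindent (T4) The ranks of the members of an analytic set of well-founded trees are bounded below $\omega_1$ (see 31.2 in [K]).\medskip

The graph of the characteristic function of $A$ is a continuous image of $\omega^\omega$. So we can fix a continuous surjection $\pi:\omega^\omega\rightarrow 2^\omega$ such that $\pi^{-1}(A)$ is clopen. We let $\pi$ act on tuples coordinatewise, and we fix an enumeration $(D_j)_{j\in\omega}$ of $\cC$.

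Let $B\subseteq\cC$, and $W\subseteq(2^\omega)^k$ be clopen. We define a tree $S_k(B,W)$ on $\omega^k$ as follows. A tuple $\vec s\in(\omega^n)^k$ is in $S_k(B,W)$ if it has an extension $\vec\gamma\in(\omega^\omega)^k$ such that $\pi(\vec\gamma)\in W$ and
$$\forall j<n\ \ \big(D_j\mbox{ is correct at }\pi(\gamma_0),\ldots,\pi(\gamma_{k-1})\ \Rightarrow\ D_j\in B\big).$$
This tree depends continuously on $B$ and increases with $B$. Moreover,
$$S_k(B,W\cup W')=S_k(B,W)\cup S_k(B,W').$$
We set $S_k(B):=S_k\big(B,(2^\omega)^k\big)$, and
$$\cU^R_A:=\{B\subseteq\cC\mid\exists k\geq 1\ \ R\preceq S_k(B)\}.$$
If $R$ is well-founded of rank $\beta$, then $\cU^R_A$ is Borel and depends only on $\beta$, by (T1) and (T2). We then denote it by $\cU^\beta_A$. The sequence $(\cU^\beta_A)_{\beta<\omega_1}$ is non-increasing.

\begin{lem} (a) The tree $S_k(B,W)$ is ill-founded if and only if $B$ has a witness in $W$.\smallskip

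\noindent (b) The set $\cU^R_A$ contains $\cU_A$, and is equal to $\cU_A$ if $R$ is ill-founded. It is closed under supersets and finite intersections.\smallskip

\noindent (c) If $\cG\supseteq\cU_A$ is Borel, then there is $\beta<\omega_1$ with $\cU^\beta_A\subseteq\cG$.\smallskip

\noindent (d) If $R\preceq S_k(B)$, then there is $\vec y\in(2^\omega)^k$ such that $R\preceq S_k(B,W)$ for each clopen neighborhood $W$ of $\vec y$.\end{lem}

\pf (a) If $\pi(\vec\gamma)\in W$ is a witness for $B$, then $\vec\gamma$ is a branch. Conversely, let $\vec\gamma$ be a branch. There is a sequence $(\vec\gamma^{\,n})$ converging to $\vec\gamma$ such that $\pi(\vec\gamma^{\,n})\in W$ and $\vec\gamma^{\,n}$ satisfies the displayed implication for $j<n$. Thus $\pi(\vec\gamma)\in W$. Assume that $D_j$ is correct at each $\pi(\gamma_i)$. As $\pi^{-1}(A)$ and $\pi^{-1}(D_j)$ are clopen, $D_j$ is correct at each $\pi(\gamma^n_i)$ if $n$ is large. Thus $D_j\in B$.\medskip

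\noindent (b) The first sentence comes from (a) and (T1), and closure under supersets is clear. If $\vec s\in S_k(B)$ and $\vec s\,'\in S_l(B')$ have the same length, then $(\vec s,\vec s\,')\in S_{k+l}(B\cap B')$. So $R\preceq S_k(B)$ and $R\preceq S_l(B')$ imply that $R\preceq S_{k+l}(B\cap B')$.\medskip

\noindent (c) For each $k$, the set $\{S_k(B)\mid B\notin\cG\}$ is analytic, and consists of well-founded trees by (a). By (T4), we can take $\beta$ above the ranks of all these trees, for all $k$.\medskip

\noindent (d) Otherwise, compactness gives a finite cover of $(2^\omega)^k$ by clopen sets $W$ with $R\not\preceq S_k(B,W)$. This contradicts (T3).\fin

\section{The proof of Theorems 1.5 and 1.7}

We enlarge $\cU_A$ by neglecting the sets of density zero. The point is that the generators of $\cU_A$ are stochastically independent, as in the classical constructions of independent families. This will make the minimal witnesses isolated.\bigskip

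\nota We set $\Omega:=\{(n,D)\mid n\in\omega\wedge D\in\cC_n\}$. If $C\subseteq\Omega$, then $\mu_n(C)$ is the proportion of the $D$'s in $\cC_n$ with $(n,D)\in C$, and $\Vert C\Vert:=\limsup_n\mu_n(C)$. For $\vec y\in(2^\omega)^k$ and $\vec\varepsilon\in 2^k$, we put
$$O(\vec y,\vec\varepsilon\,):=\{(n,D)\in\Omega\mid\forall i<k\ \ (y_i\in D\Leftrightarrow\varepsilon_i=1)\}.$$
If the $y_i\vert n$'s are pairwise distinct, then the events ``$y_i\in D$'' are independent for $\mu_n$, and have probability $1/2$. If $P\subseteq 2^\omega$ is finite, then $O(P)$ is the set of $(n,D)\in\Omega$ such that $D$ is correct at each point of $P$. We set
$$\cG_A:=\{B\subseteq\Omega\mid\exists P\subseteq 2^\omega\mbox{ finite}\ \ \Vert O(P)\setminus B\Vert=0\}.$$
As $\Vert O(P)\Vert=2^{-\vert P\vert}>0$, $\cG_A$ is a filter. The map $(n,D)\mapsto D$ witnesses that $\cU_A\leq_K\cG_A$.

Given $\vec\varepsilon\in 2^k$, a clopen set $W\subseteq(2^\omega)^k$, an integer $m$ and a rational $\delta>0$, we put
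$$K_{\vec\varepsilon,W,m,\delta}(B):=\big\{\vec x\in W\mid\forall n\geq m\ \ \mu_n\big(O(\vec x,\vec\varepsilon\,)\setminus B\big)\leq\delta\big\}.$$

\begin{lem} Let $B\subseteq\Omega$, and $P$ be a finite set, minimal for inclusion, with $\Vert O(P)\setminus B\Vert=0$. Let $(y_i)_{i<k}$ be a one-to-one enumeration of $P$, and $\varepsilon_i:=1$ if $y_i\in A$, $0$ otherwise. Then there are $W$, $m$, $\delta$ with $K_{\vec\varepsilon,W,m,\delta}(B)=\{\vec y\}$.\end{lem}

\pf We may assume that $k\geq 1$. By minimality, we can choose $\delta$ such that $2^k\delta<\Vert O(P')\setminus B\Vert$ for each proper subset $P'$ of $P$. We then choose $m$ such that $\vec y$ is in $K:=K_{\vec\varepsilon,(2^\omega)^k,m,\delta}(B)$. It is enough to see that $\vec y$ is isolated in $K$.

Suppose that $(\vec x^{\,j})_{j\in\omega}$ is a sequence in $K\setminus\{\vec y\}$ converging to $\vec y$. Passing to a subsequence, we may assume that the nonempty set $I:=\{i<k\mid x^j_i\neq y_i\}$ does not depend on $j$, and that the points $x^j_i$, for $i\in I$ and $j\in\omega$, are pairwise distinct. We set
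$$C:=O(\{y_i\mid i\notin I\})\setminus B,\qquad O_j:=O\big((x^j_i)_{i\in I},(\varepsilon_i)_{i\in I}\big),\qquad a:=2^{-\vert I\vert}.$$
Then $C\cap O_j=O(\vec x^{\,j},\vec\varepsilon\,)\setminus B$, so that $\mu_n(C\cap O_j)\leq\delta$ if $n\geq m$.

Fix $N\geq 1$, and let $g$ be the average of the characteristic functions of $O_0,\ldots,O_{N-1}$. If $n$ is large, then these sets are independent for $\mu_n$ and have probability $a$. Thus $\int(g-a)^2\,d\mu_n\leq 1/N$, and
$$a\,\mu_n(C)\leq\int_Cg\,d\mu_n+\int\vert g-a\vert\,d\mu_n\leq\delta+N^{-1/2}.$$
As $N$ is arbitrary, $\Vert C\Vert\leq\delta/a\leq 2^k\delta$. This contradicts the choice of $\delta$.\fin

\begin{lem} Let $4\leq\zeta<\omega_1$. If $A$ is $\bD{\zeta}$, then $\cG_A$ is $\bS{\zeta}$.\end{lem}

\pf Fix $k$, $\vec\varepsilon$, $W$, $m$, $\delta$, and write $K(B):=K_{\vec\varepsilon,W,m,\delta}(B)$. For each $n$, the map $(B,\vec x)\mapsto\mu_n\big(O(\vec x,\vec\varepsilon\,)\setminus B\big)$ is locally constant. So the relation ``$\vec x\in K(B)$'' is compact. Therefore $\{B\mid K(B)\neq\emptyset\}$ is compact, and the set of $B$'s for which $K(B)$ has at least two points is $K_\sigma$.

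It follows that the set $M$ of $B$'s for which $K(B)$ is a singleton $\{\vec x(B)\}$ is $G_\delta$. The map $B\mapsto\vec x(B)$ is continuous on $M$, since its graph is closed in $M\times(2^\omega)^k$. Consider
$$M':=\big\{B\in M\mid\Vert O\big(\vec x(B),\vec\varepsilon\,\big)\setminus B\Vert=0\ \wedge\ \forall i<k\ \ \big(x_i(B)\in A\Leftrightarrow\varepsilon_i=1\big)\big\}.$$
The first condition is $\bP{3}$ in $M$, and the second one is $\bD{\zeta}$ in $M$. So $M'$ is a $\bS{\zeta}$ set, and it is contained in $\cG_A$. By Lemma 3.1, $\cG_A$ is the union of the sets $M'$, over the countably many choices of the parameters.\fin

\noindent{\bf Proof of Theorem 1.7.}\ The filter $\cG_{A_\xi}$ is $\bS{1+\xi}$ by Lemma 3.2, so that its rank is at most $\xi$. Its rank is at least $\xi$ by Lemma 2.3.\fin

\noindent{\bf Proof of Theorem 1.5.}\ We set $A:=A_\xi$ and $\mathbb{U}_\xi:=\cU_A$, so that (1) is Lemma 2.3.

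Let $\cF$ be a Borel filter of rank at least $\xi$, and $h$ witness that $\cU_A\leq_K\cF$. We apply Lemma 2.4.(c) to the Borel set $\{B\subseteq\cC\mid h^{-1}(B)\in\cF\}$. It shows that, for each large enough $\beta<\omega_1$, $\emptyset\notin\cU^\beta_A$ and $\cU^\beta_A\leq_K\cF$. For such a $\beta$, $\cU^\beta_A$ is a filter, by Lemma 2.4.(b).

The case $\cF=\cG_A$ gives $\beta_0$ such that $\cU^{\beta_0}_A$ is a filter of rank at most $\xi$. We set $\mathbb{U}^\beta_\xi:=\cU^{\beta_0+\beta}_A$. These filters lie between $\cU_A$ and $\cU^{\beta_0}_A$. So they have rank $\xi$, as does $\cU_A$, and (2) holds.\fin

\section{The frames}

\subsection{Existence}

\nota We fix a bijection $\nu:\omega^{<\omega}\rightarrow\omega$ such that $\nu(s)<\nu(t)$ if $s$ is a proper initial segment of $t$. In particular, $\nu(\emptyset)=0$. If $t\neq\emptyset$, then $t^-:=t\vert(\vert t\vert-1)$. An integer is identified with the set of its predecessors.

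\begin{defi} (a) A {\bf frame} is a family $(B_t)_{t\in\omega^{<\omega}}$ of subsets of $\omega$ such that $B_t\cap\nu(t)=B_{t^-}\cap\nu(t)$ for each $t\neq\emptyset$.\smallskip

\noindent (b) A family $(y_t)_{t\in\omega^{<\omega}}$ in a compact metric space $(Y,d)$ is {\bf tame} if for each $t$ there is $z_t\in Y$ such that $\lim_{n\rightarrow\infty}\ \sup\{d(y_u,z_t)\mid u\supseteq tn\}=0$.\end{defi}

A frame has the following property.\medskip

\noindent $(*)$\ \ If $u\subseteq t$, and $\nu(v)\geq m$ whenever $u\subsetneq v\subseteq t$, then $B_t\cap m=B_u\cap m$.\medskip

\noindent In particular, for each $\gamma\in\omega^\omega$, the sequence $(B_{\gamma\vert n})_{n\in\omega}$ converges to a set $B_\gamma$, which contains $\bigcap_nB_{\gamma\vert n}$. We will get frames from the following result of [K-Lo-W] (see 21.22 in [K]).

\begin{thm} (Kechris-Louveau-Woodin) Let $E_0$, $E_1$ be disjoint subsets of a Polish space, with $E_1$ analytic. If $E_0$ is not separable from $E_1$ by a $G_\delta$ set, then there is a Cantor set $C\subseteq E_0\cup E_1$ such that $C\cap E_0$ is countable and dense in $C$.\end{thm}

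\begin{lem} Let $E_0,E_1\subseteq{\cal P}(\omega)$ satisfy the assumptions of Theorem 4.2, and $\varphi$ be any map from $E_0$ into a compact metric space. Then there is a frame $(B_t)$ in $E_0$ such that $\big(\varphi(B_t)\big)$ is tame and $B_\gamma\in E_1$ for each $\gamma\in\omega^\omega$.\end{lem}

\pf Let $C$ be given by Theorem 4.2, and $(q_j)_{j\in\omega}$ enumerate $Q:=C\cap E_0$. We call a set {\it crowded} if it is nonempty and has no isolated point. We construct crowded sets $Q_t\subseteq Q$ and points $B_t\in Q_t$. We start with $Q_\emptyset:=Q$ and any $B_\emptyset\in Q$.

Assume that $Q_t$ and $B_t$ are given, and fix $m\in\omega$. We choose a nonempty relatively open subset $V$ of $\{B\in Q_t\mid B\cap m=B_t\cap m\}$ whose closure does not contain $q_{\vert t\vert}$. We split $V$ into finitely many pieces whose images by $\varphi$ have diameter at most $2^{-m}$. One piece is dense in a nonempty open subset of $V$, and thus contains a crowded set $Q'_m$.

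By compactness, there is a strictly increasing sequence $(m_n)$, with $m_n\geq\nu(tn)$, such that the sets $\varphi[Q'_{m_n}]$ converge to a point $z_t$. We set $Q_{tn}:=Q'_{m_n}$, and we pick $B_{tn}\in Q_{tn}$.

This defines a frame. The family $\big(\varphi(B_t)\big)$ is tame since $B_u\in Q_{tn}$ if $u\supseteq tn$. Finally, $B_\gamma$ is in the closure of each $Q_{\gamma\vert n}$. So it is in $C\setminus Q\subseteq E_1$.\fin

\subsection{Compatibility with comeager sets}

\nota Let $T$ be a nonempty tree on $\omega$, and $Z\subseteq\omega$. We thin out $T$ by setting
$$T^Z:=\{t\in T\mid\forall\,0<n\leq\vert t\vert\ \ \nu(t\vert n)\in Z\}.$$
Given a frame $(B_t)$, we put $B(T,Z):=\bigcap_{t\in T^Z}B_t$. By $(*)$, $m\in B(T,Z)$ exactly when $m\in B_t$ for each $t\in T^Z$ with $\nu(t)\leq m$. So $B(T,Z)$ is a continuous function of the frame, $T$ and $Z$.\bigskip

The next lemma provides trees whose complexity survives a generic thinning. As in [L], this is achieved by repeating each choice infinitely often.

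\begin{lem} Let $X\subseteq 2^\omega$ be Borel. There is a continuous map $x\mapsto T_x$, from $2^\omega$ into the nonempty trees on $\omega$, such that\smallskip

\noindent (a) if $x\in X$, then $T_x$ is well-founded,\smallskip

\noindent (b) if $x\notin X$, then $T_x^Z$ is ill-founded for comeager many $Z$.\end{lem}

\pf Let $S$ be a nonempty tree on $2\times\omega$ whose body projects onto $2^\omega\setminus X$. Let $n\mapsto(n)_0$ be a map from $\omega$ onto $\omega$ taking each value infinitely often. We put $t$ in $T_x$ if $\big(x\vert\,\vert t\vert,\big((t(i))_0\big)_{i<\vert t\vert}\big)\in S$. Then (a) holds.

The set of $Z$'s such that, for all $t$ and $m$, there is $n$ with $(n)_0=m$ and $\nu(tn)\in Z$ is a dense $G_\delta$. For such a $Z$, any branch $(x,\gamma)$ of $S$ can be lifted, one coordinate at a time, to a branch of $T^Z_x$.\fin

We now come to the key lemma. It is here that the long gaps of a generic set are used.

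\begin{lem} Let $(B_t)$ be a frame, $h:\cC\rightarrow\omega$, and $(\vec w_t)$ be a tame family in $(2^\omega)^k$ such that $\vec w_t$ is a witness for $h^{-1}(B_t)$, for each $t$. Let $T$ be a nonempty well-founded tree on $\omega$. Then, for comeager many $Z$, the set $h^{-1}\big(B(T,Z)\big)$ meets every element of $\cU_A$.\end{lem}

\pf $\bullet$ We first check that the closure of $\{\vec w_t\mid t\in T\}$ is countable. Let $(\vec z_t)$ be given by tameness, and $(u_j)$ be a one-to-one sequence in $T$. As $T$ is well-founded, there is a maximal node $t$ extended by infinitely many $u_j$'s. Each $tn$ is extended by finitely many $u_j$'s only. So a subsequence of $(\vec w_{u_j})$ converges to $\vec z_t$. The closure is therefore contained in $\{\vec w_t\mid t\in T\}\cup\{\vec z_t\mid t\in T\}$.

Let $L\subseteq 2^\omega$ be the union of the $k$ projections of this closure. Then $L$ is countable and compact.\medskip

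\noindent $\bullet$ We write $L$ as the union of a non-decreasing sequence $(L_J)_{J\geq 1}$ of finite sets, in such a way that $L_J$ contains the coordinates of $\vec w_t$ if $t\in T$ and $\nu(t)<J$. We choose $r_J\geq J$ such that the points of $L_J$ have pairwise distinct restrictions to $r_J$. As $\cC_{r_J}$ is finite, there is $s_J>J$ such that $h(D)<s_J$ for each $D\in\cC_{r_J}$. The set
$$G:=\{Z\subseteq\omega\mid Z\cap[J,s_J)=\emptyset\mbox{ for infinitely many }J\}$$
is a dense $G_\delta$.\medskip

\noindent $\bullet$ Let $Z\in G$, and $P\subseteq 2^\omega$ be finite. We have to find $D\in\cC$, correct at each point of $P$, with $h(D)\in B(T,Z)$.

As $L$ is closed, the following two properties hold if $J$ is large enough:\smallskip

- $P\cap L\subseteq L_J$,\smallskip

- if $y\in P\setminus L$, then $N_{y\vert J}$ contains no point of $L\cup P$ other than $y$.\smallskip

\noindent We fix such a $J$ with $Z\cap[J,s_J)=\emptyset$. The points of $P\cup L_J$ have pairwise distinct restrictions to $r_J$. So there is $D\in\cC_{r_J}$ correct at all of them. Note that $h(D)<s_J$.

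Let $t\in T^Z$, and $u$ be the longest initial segment of $t$ with $\nu(u)<J$. The set $D$ is correct at the coordinates of the witness $\vec w_u$, so that $h(D)\in B_u$. If $u\subsetneq v\subseteq t$, then $\nu(v)\in Z$ and $\nu(v)\geq J$, so that $\nu(v)\geq s_J$. By $(*)$, $B_t\cap s_J=B_u\cap s_J$, and $h(D)\in B_t$. This shows that $h(D)\in B(T,Z)$.\fin

\section{The proof of Theorem 1.6}

The full version of Theorem 1.6 holds for any choice of $A$.

\begin{thm} Let $A\subseteq 2^\omega$ be Borel and not clopen, and $1\leq\alpha<\omega_1$. There is $\beta<\omega_1$ with the following property. If $\cF$ is a $\bS{\alpha}$ filter on $\omega$, and $h:\cC\rightarrow\omega$ satisfies $h^{-1}(B)\in\cU^\beta_A$ for each $B\in\cF$, then $\rk(\cF)\leq 2$.\end{thm}

We will use the fact that if a subset $E$ of a product $Y\times 2^\omega$, with $Y$ Polish, is $\bS{\alpha}$ (resp., analytic), then so is $\{y\in Y\mid E_y\mbox{ is not meager}\}$ (see 22.22 and 29.22 in [K]).\bigskip

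\nota We fix a Borel set $X\subseteq 2^\omega$ which is not $\bP{\alpha}$, and a map $x\mapsto T_x$ given by Lemma 4.4.

\begin{defi} A nonempty tree $R$ on $\omega$ is {\bf admissible} if there are $h:\cC\rightarrow\omega$, $k\geq 1$, a frame $(B_t)$, a tame family $(\vec y_t)$ in $(2^\omega)^k$ and $x\in X$ such that\smallskip

\noindent (a) $R\preceq S_k\big(h^{-1}(B_t),W\big)$ for each $t\in\omega^{<\omega}$ and each clopen neighborhood $W$ of $\vec y_t$,\smallskip

\noindent (b) the set $\big\{Z\subseteq\omega\mid h^{-1}\big(\omega\setminus B(T_x,Z)\big)\in\cU^R_A\big\}$ is not meager.\end{defi}

No filter $\cF$ appears in this definition. This is why the bound will depend only on $A$ and $\alpha$.

\begin{lem} The admissible trees form an analytic set of well-founded trees.\end{lem}

\pf Being a frame is a closed condition, being tame is an analytic condition, and $X$ is Borel. By (T2), Condition (a) is a countable conjunction of analytic conditions, and the relation ``$B\in\cU^R_A$'' is analytic in $(R,B)$. So Condition (b) is analytic too. Thus the set of admissible trees is analytic.

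Suppose that $R$ is admissible and ill-founded. By Condition (a), (T1) and Lemma 2.4.(a), $h^{-1}(B_t)$ has witnesses arbitrarily close to $\vec y_t$. We choose a witness $\vec w_t$ at distance at most $2^{-\nu(t)}$ from $\vec y_t$. If $u\supseteq tn$, then $\nu(u)\geq\nu(tn)$, which tends to infinity with $n$. So $(\vec w_t)$ is tame.

As $x\in X$, the tree $T_x$ is well-founded. By Lemma 4.5, $h^{-1}\big(B(T_x,Z)\big)$ meets every element of $\cU_A$, for comeager many $Z$. But $\cU^R_A=\cU_A$ by Lemma 2.4.(b). So Condition (b) says that the complement of $h^{-1}\big(B(T_x,Z)\big)$ is in $\cU_A$ for non-meager many $Z$. This is a contradiction.\fin

\begin{lem} Let $\cF$ be a $\bS{\alpha}$ filter on $\omega$ of rank at least $3$, and $R$ be a nonempty tree on $\omega$. Assume that $h:\cC\rightarrow\omega$ satisfies $h^{-1}(B)\in\cU^R_A$ for each $B\in\cF$. Then $R$ is admissible.\end{lem}

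\pf $\bullet$ The filter $\cF$ is the union, for $k\geq 1$, of the sets
$$\cF_k:=\big\{B\in\cF\mid R\preceq S_k\big(h^{-1}(B)\big)\big\}.$$
If each $\cF_k$ were separable from $\cF^*$ by a $G_\delta$ set, then $\cF$ would be separable from $\cF^*$ by a $\bS{3}$ set, and would have rank at most $2$. So we can fix $k$ such that $\cF_k$ is not separable from $\cF^*$ by a $G_\delta$ set.

For $B\in\cF_k$, Lemma 2.4.(d) gives $\varphi(B)\in(2^\omega)^k$ such that $R\preceq S_k\big(h^{-1}(B),W\big)$ for each clopen neighborhood $W$ of $\varphi(B)$. We apply Lemma 4.3 to $\cF_k$, $\cF^*$ and $\varphi$. This gives a frame $(B_t)$ in $\cF_k$ such that $B_\gamma\in\cF^*$ for each $\gamma\in\omega^\omega$, and such that the family defined by $\vec y_t:=\varphi(B_t)$ is tame. Condition (a) holds.\medskip

\noindent $\bullet$ It remains to find $x$. The set $\cF^*$ is $\bS{\alpha}$, and $(x,Z)\mapsto B(T_x,Z)$ is continuous. So the set
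$$X':=\big\{x\in 2^\omega\mid B(T_x,Z)\notin\cF^*\mbox{ for comeager many }Z\big\}$$
is $\bP{\alpha}$. Let $x\notin X$. For comeager many $Z$, the tree $T_x^Z$ has a branch $\gamma$. In this case $B(T_x,Z)\subseteq B_\gamma$, so that $B(T_x,Z)\in\cF^*$. Thus $x\notin X'$.

This shows that $X'\subseteq X$. As $X$ is not $\bP{\alpha}$, there is $x\in X\setminus X'$. For non-meager many $Z$, the set $\omega\setminus B(T_x,Z)$ is in $\cF$, so that its pre-image by $h$ is in $\cU^R_A$. This is Condition (b).\fin

\noindent{\bf Proof of Theorem 5.1.}\ By Lemma 5.3 and (T4), there is $\beta<\omega_1$ strictly above the ranks of all the admissible trees. We apply Lemma 5.4 to a well-founded tree $R$ of rank $\beta$, which is not admissible.\fin

\noindent{\bf Proof of Theorem 1.6.}\ We apply Theorem 5.1 to $A_\xi$, and we note that $\mathbb{U}^\beta_\xi\subseteq\cU^\beta_{A_\xi}$.\fin

\noindent{\bf Proof of Theorem 1.4 for $\leq_K$.}\ By Theorem 1.5.(2), the filters $\mathbb{U}^\beta_\xi$ form a basis of cardinality at most $\aleph_1$. Any countable family of Borel filters of rank at least $\xi$ is contained in some class $\bS{\alpha}$. By Theorem 1.6, there is $\beta$ such that $\mathbb{U}^\beta_\xi$ is above no member of this family. So the family is not a basis.

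Now let $\cF$ be a Borel filter of rank at least $\xi$. Recall that the sequence $(\mathbb{U}^\beta_\xi)_{\beta<\omega_1}$ is non-increasing. By Theorems 1.5.(2) and 1.6, we have $\mathbb{U}^\beta_\xi\leq_K\cF$ and $\cF\not\leq_K\mathbb{U}^\beta_\xi$ if $\beta$ is large enough. So $\cF$ is not minimal.\fin

\section{Injectivity complements}

The conjecture of [D-SR] was stated for $\sqsubseteq$. Our negative results apply to $\sqsubseteq$ as they stand, since $\sqsubseteq$ implies $\leq_K$. For the positive ones, it is enough to repeat each point of the tests infinitely often.\bigskip

\nota If $\cU$ is a filter on $I$, then we set
$$\widetilde{\cU}:=\big\{B\subseteq I\times\omega\mid\{i\in I\mid\{i\}\times\omega\subseteq B\}\in\cU\big\}.$$
This is a filter, which is Borel (resp., analytic) if $\cU$ is. The maps $(i,n)\mapsto i$ and $i\mapsto(i,0)$ show that $\cU\leq_K\widetilde{\cU}\leq_K\cU$.

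\begin{lem} Let $\cF$ be a filter on $\omega$ different from $\cN_1$. If $\cU\leq_K\cF$, then $\widetilde{\cU}\sqsubseteq\cF$.\end{lem}

\pf Let $h:\omega\rightarrow I$ witness that $\cU\leq_K\cF$, and $N\in\cF^*$ be infinite. The map $n\mapsto\big(h(n),n\big)$ is one-to-one on $\omega\setminus N$, and its range on this set is co-infinite. So it extends from $\omega\setminus N$ to a bijection $g:\omega\rightarrow I\times\omega$. If $B\in\cU$, then $g^{-1}(B\times\omega)$ contains $h^{-1}(B)\setminus N$, which is in $\cF$.\fin

The filter $\cN_1$ has rank $1$. So Theorems 1.5 and 1.6 hold for $\sqsubseteq$, with the tests $\widetilde{\mathbb{U}}_\xi$ and $\widetilde{\mathbb{U}}^\beta_\xi$. The argument at the end of Section 5 then proves Theorem 1.4 for $\sqsubseteq$.

\section{References}

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Filter descriptive classes of Borel functions, {\it Fund. Math.} 204 (2009), 189-213

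\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, {\it preprint}, arXiv:2604.05554

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-Lo-W]\ \ A. S. Kechris, A. Louveau and W. H. Woodin, The structure of $\sigma$-ideals of compact sets, {\it Trans. Amer. Math. Soc.} 301 (1987), 263-288

\noindent [Kw1]\ \ A. Kwela, Inductive limits of ideals, {\it Topology Appl.} 300 (2021)

\noindent [Kw2]\ \ A. Kwela, On a conjecture of Debs and Saint Raymond, {\it Fund. Math.} 260 (2023)

\noindent [La-R]\ \ M. Laczkovich and I. Rec\l aw, Ideal limits of sequences of continuous functions, {\it Fund. Math.} 203 (2009), 39-46

\noindent [L]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221, 1038 (2013)

\noindent [Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

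\end{document}
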